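\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Planar Neofields of Odd Order]{The Prime Power Conjecture for Planar Neofields of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a finite planar neofield with commutative multiplication, and let $n$ be its order. Such neofields coordinatize the projective planes of Lenz--Barlotti class at least I.4, or equivalently, the planes with an abelian collineation group of Dembowski--Piper type (g). It is conjectured that $N$ is always a field. For $n$ odd, we will show that $n$ is a prime power, and that $N$ is a field whenever $n$ is not a square. In particular, no projective plane of odd non-square order has Lenz--Barlotti class I.4.
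\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $H$ be a finite abelian group of order $n-1$, written multiplicatively, and let $N:=H\cup\{0\}$, where $0x=x0=0$ for all $x\in N$. Suppose that $N$ carries an addition for which $(N,+)$ is a loop with identity $0$ and over which multiplication distributes. Then $N$ is called a \emph{neofield} of order $n$. It is said to be \emph{planar} if the equation
\[
mx+b=m'x+b'
\]
has exactly one solution $x\in N$ whenever $m,m',b,b'\in N$ and $m\neq m'$. In that case the lines $x=c$ and $y=mx+b$ form an affine plane, and we say that $N$ \emph{coordinatizes} its projective completion. Addition is not assumed to be associative. In this paper, multiplication in a neofield is always commutative.

Planar neofields were introduced by L. Paige \cite{P} and D. Hughes \cite{H}. Their place in geometry is explained by the following result.

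\begin{prop}\label{dictionary}
For a projective plane $\Pi$ of finite order $n\geq 3$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Pi$ is coordinatized by a planar neofield.
\item $\Pi$ has Lenz--Barlotti class at least I.4. That is, there is a triangle such that $\Pi$ is $(P,\ell)$-transitive for each vertex $P$ and its opposite side $\ell$.
\item $\Pi$ has an abelian collineation group of type (g) in the sense of \cite{DP}. That is, the group has order $(n-1)^2$, fixes the vertices of a triangle, and is transitive on the remaining points of each side and on the points off the sides.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite{GJ}. That (b) forces multiplication to be commutative is a theorem of W. Kantor and M. Pankin \cite{KP}.
\end{proof}

The only known finite planar neofields are the finite fields, and the question of whether there are others goes back to \cite{P,H}. A negative answer would remove I.4 from the list of Lenz--Barlotti classes that might contain a finite plane. The weaker assertion that $n$ must be a prime power is the prime power conjecture for planes of type (g).

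The work of Hughes \cite{H} and Kantor \cite{K}, surveyed and extended by D.~Ghinelli and D.~Jungnickel in \cite{GJ}, gives a multiplier theorem together with restrictions on $n$ and on the Sylow subgroups of $H$. More is known for the neighbouring types. A plane of order $n$ with an abelian collineation group of order $n^2$ has prime power order by \cite{BJS}, and the same holds for abelian groups of order $n(n-1)$ by \cite{JR}. Very recently, J.~Low and B.~Schmidt \cite{LS} showed that the latter planes are Desarguesian. These proofs use the fact that the primes dividing $n$ also divide the order of the group, which fails for groups of order $(n-1)^2$.

We will prove the prime power conjecture for type (g) in all odd orders, and we will determine the neofield when its order is not a square.

\begin{thm}\label{field}
Every planar neofield whose order is odd and not a square is a field.
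\end{thm}

\begin{thm}\label{ppc}
The order of a planar neofield of odd order is a prime power.
\end{thm}

\begin{cor}\label{planes}
Let $\Pi$ be a projective plane of odd order $n$ which satisfies the conditions in Proposition~\ref{dictionary}. Then $n$ is a prime power, and $\Pi$ is Desarguesian if $n$ is not a square. In particular, there is no plane of Lenz--Barlotti class I.4 of odd non-square order.
\end{cor}
\begin{proof}
Combine Proposition~\ref{dictionary} with Theorems~\ref{field} and~\ref{ppc}.
\end{proof}

We do not treat even orders. We also leave open whether a planar neofield whose order is an even power of an odd prime is a field (see Remark~\ref{squares}).

For $n$ odd, the group $H$ has a unique involution $-1$ and a unique character $\varphi$ of order two (see Proposition~\ref{symmetric}). Both theorems will be deduced from the following statement about $\varphi$.

\begin{thm}\label{invariance}
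Let $N$ be a planar neofield whose order is odd and not a square. Then, for all distinct $x,y\in N$, we have
\[
\varphi\big((1-x)-(1-y)\big)=\varphi(-1)\varphi(x-y).
\]
\end{thm}

The failure of this identity is recorded by a group ring element $X$ with coefficients in $\{0,\pm1\}$, whose character values are expressions in the Jacobi sums of $N$. The element $X$ has four parts, one for each square class of $H\times H$. A count modulo two shows that one part vanishes. The resulting relations determine the relevant quotients of Jacobi sums up to finitely many choices, and this forces a second part to vanish. For the last two parts, we multiply $X$ by a quotient of Jacobi sums which preserves its integrality, its length, and its residue modulo two.

\begin{remark}
The proof of Theorem~\ref{invariance} is elementary. To pass from it to Theorem~\ref{field}, we use the list of finite $2$-transitive groups, and hence the classification of finite simple groups.
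\end{remark}

\section{Notation and Conventions}\label{notation}

From now on, $N=H\cup\{0\}$ is a planar neofield of odd order $n\geq3$. We put
\[
G:=H^3/\{(u,u,u):u\in H\},
\]
and write $g=(g_1,g_2,g_3)$ for the class of a triple. The indices $1,2,3$ are read modulo three, and $\{i,j,k\}=\{1,2,3\}$ whenever these letters occur together as indices. For $u\in H$, let $[u]_i\in G$ have $u$ in position $i$ and $1$ elsewhere. The subgroup $U_i:=\{[u]_i:u\in H\}$ is the kernel of
\[
r_i:G\longrightarrow H;\hspace{1em}r_i(g):=g_{i+1}/g_{i+2}.
\]
An element of $G$ is \emph{generic} if it lies outside $U_1\cup U_2\cup U_3$. A character of $G$ is a triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of complex characters of $H$ with $\alpha_1\alpha_2\alpha_3=1$.

Subsets of $G$ are identified with their sums in $\Z G$. For $A$ in a group ring of $G$, let $A[g]$ be the coefficient of $g$, and set
\[
A^{(m)}:=\sum_gA[g]g^m\hspace{1em}\mbox{and}\hspace{1em}A^*:=A^{(-1)}.
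\]
For $A,B\in\Q G$, we write $A(\alpha):=\sum_gA[g]\alpha(g)$ and
\[
\langle A,B\rangle:=\sum_gA[g]B[g]=\frac{1}{|G|}\sum_\alpha A(\alpha)\overline{B(\alpha)},\hspace{1cm}\|A\|^2:=\langle A,A\rangle.
\]
The indicator function of a Galois-stable set of characters has the form $\alpha\mapsto e(\alpha)$ for a unique $e\in\Q G$, which we call the \emph{idempotent} of that set. We have $|G|e\in\Z G$, and multiplication by $e$ is an orthogonal projection. Finally, $\Z_{(2)}$ is the ring of rational numbers with odd denominator, and $\zeta_d$ is a primitive $d$-th root of unity.

\section{Prerequisites}\label{prereq}

This section describes the \emph{neo-difference set} and the \emph{Jacobi sums} attached to $N$. The results of the first two subsections are known (see \cite{P,H,K,GJ}). Their proofs are short, and we include them in our notation.

\subsection{Neo-Difference Sets}

Let $\eta$ be the product of all elements of $H$. Thus $\eta$ is the involution of $H$ if there is exactly one, and $\eta=1$ otherwise. Define
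\[
T:=\{(x,y,z)\in G:x+y=\eta z\}.
\]

\begin{prop}\label{nds}
We have $|T|=n-2$, and each $r_i$ maps $T$ bijectively onto $H\setminus\{\eta\}$. Moreover, the product of the elements of $T$ is $1$, and
\begin{equation}\label{TT}
TT^*=n+G-U_1-U_2-U_3.
\end{equation}
In other words, the quotients $P/Q$ of distinct $P,Q\in T$ run once through the generic elements.
\end{prop}
\begin{proof}
Let $x_0\in H$ satisfy $x_0+1=0$. Since $(N,+)$ is a loop, the maps $r_1$ and $r_2$ send $T$ bijectively onto $H\setminus\{\eta\}$, and $r_3$ sends $T$ bijectively onto $H\setminus\{x_0\}$. The product of the elements of $T$ therefore has images $1,1,\eta/x_0$ under $r_1,r_2,r_3$. As $r_1r_2r_3=1$, we get $x_0=\eta$, and the product is $1$.

The map $(x,y,z)\mapsto(x/y,\eta z/y)$ identifies $G$ with the points of $N^2$ off the two axes. For $g=(a,1,b)$, it identifies $gT$ with the set of such points on the line $y=(b/a)x+b$. Suppose that $g\neq1$. This line is parallel to $y=x+1$ if $a=b$. Otherwise the two lines meet in one point, which lies on an axis exactly when $a=1$ or $b=1$. So $|T\cap gT|$ is $1$ if $g$ is generic and $0$ if not, which gives (\ref{TT}).
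\end{proof}

\begin{prop}\label{symmetric}
The set $T$ is invariant under all permutations of the three coordinates. Moreover, we have $\eta\neq1$, so the Sylow $2$-subgroup of $H$ is cyclic.
\end{prop}
\begin{proof}
Write the elements of $T$ as $P(u)=(u,1,z(u))$ for $u\in H\setminus\{\eta\}$, and fix $t\in H\setminus\{1\}$. As $u$ runs through $H\setminus\{\eta,\eta/t\}$, the quotients $P(tu)/P(u)$ run through the elements $(t,1,w)$ with $w\in H\setminus\{1,t\}$. Multiplying the last coordinates gives $z(\eta/t)/z(\eta t)=\eta/t$. Hence
\[
z(u)=uz(u^{-1})\hspace{1cm}\mbox{for all }u\neq\eta.
\]
This says that interchanging the first two coordinates sends $P(u^{-1})$ to $P(u)$. We used only Proposition~\ref{nds}, which is symmetric in the coordinates, so the other transpositions also preserve $T$.

If $P(u)$ is fixed by the first transposition, then $u=u^{-1}$ and $z(u)=uz(u)$, so $u=1$. There is a fixed point because $|T|$ is odd. Thus $1\in H\setminus\{\eta\}$.
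\end{proof}

We now write $-1:=\eta$, $-x:=\eta x$, and $x-y:=x+(-y)$. Proposition~\ref{symmetric} shows that addition is commutative and that
\begin{equation}\label{inverse}
y-x=-(x-y)\hspace{1em}\mbox{and}\hspace{1em}(x+y)-x=y\hspace{1cm}\mbox{for all }x,y\in N.
\end{equation}
The groups $G$ and $U_i$ have even order, so squaring (\ref{TT}) gives
\begin{equation}\label{unit}
(TT^*)^2\equiv1\pmod{2}.
\end{equation}
In particular, the element $T$ is invertible in $\F_2G$, and hence also in $\Q G$.

\subsection{Multipliers and Square Orders}

\begin{prop}\label{multiplier}
For every prime $p$ dividing $n$, we have $T^{(p)}=T$.
\end{prop}
\begin{proof}
Put $Z:=G-U_1-U_2-U_3$ and $V_i:=r_i^{-1}(-1)$. By Proposition~\ref{nds}, we have
\[
TG=(n-2)G,\hspace{1em}TU_i=G-V_i,\hspace{1em}TV_i=G-U_i.
\]
Modulo $p$, it follows that $T^{p-1}G\equiv G$ and $T^2(U_i+G)\equiv U_i+G$, so $T^{p-1}Z\equiv Z$. The element $A:=T^{(p)}T^*$ thus satisfies $A\equiv T^{p-1}(n+Z)\equiv Z$. Now $Z[g]\in\{0,1\}$ for $g\neq1$ and $Z[1]=-2$. Hence $B:=A-Z$ has non-negative coefficients, and $B[1]>0$.

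The $p$-th power map is an automorphism of $G$ preserving $U_i$ and $V_i$. This gives $AA^*=(n+Z)^2$ and $T^{(p)}Z=TZ$, whence $AZ=A^*Z=(n+Z)Z$. So $BB^*=n^2$, which forces $B=n$. Then $T^{(p)}T^*=TT^*$, and we may cancel $T^*$.
\end{proof}

\begin{prop}\label{baer}
If $n=m^2$ for a positive integer $m$, then $N$ contains a planar neofield of order $m$.
\end{prop}
\begin{proof}
We have $T^{(m)}=T$ by Proposition~\ref{multiplier}, so $x\mapsto x^m$ is an automorphism of $N$. Its fixed elements form a planar neofield, because the unique solution of an equation with fixed coefficients is fixed. The non-zero fixed elements are the $x\in H$ with $x^{m-1}=1$. There are $m-1$ of these, since $|H|=(m-1)(m+1)$, no odd prime divides both factors, and the Sylow $2$-subgroup of $H$ is cyclic.
\end{proof}

\subsection{Jacobi Sums}

Let $\varphi$ be the character of $H$ of order two. Set $\varphi(0):=0$ and $\eps:=\varphi(-1)$. Let $U_i^+$ and $U_i^-$ consist of the $[u]_i$ with $\varphi(u)=1$ and $\varphi(u)=-1$, respectively.

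The characters of $G$ of order two are $\theta_i:=\varphi\circ r_i$. Explicitly, $\theta_1=(1,\varphi,\varphi)$, and similarly for the others. Let $G_0$ be the subgroup of squares in $G$ and let $G_i$ be the coset of $G_0$ containing $U_i^-$. Then $\ker(\theta_i)=G_0\cup G_i$. For $A\in\Q G$ and $0\leq t\leq3$, we write $A|_t$ for the part of $A$ supported on $G_t$.

\begin{definition}
For each character $\chi$ of $H$, define
\[
c(\chi):=\sum_{\varphi(u)=1}\varphi(1-u)\chi(u),\hspace{1em}s(\chi):=\sum_{\varphi(u)=-1}\varphi(1-u)\chi(u),
\]
and $J(\chi):=c(\chi)+s(\chi)$. Let $c_i,s_i,J_i\in\Z U_i$ be given by the same sums with $[u]_i$ in place of $\chi(u)$. Their values at $\alpha$ are $c(\alpha_i),s(\alpha_i),J(\alpha_i)$. A character $\alpha$ of $G$ is called \emph{regular} if $\alpha_i\notin\{1,\varphi\}$ for $i=1,2,3$.
\end{definition}

The set of regular characters is stable under Galois conjugation and under multiplication by the $\theta_i$. The elements $U_i^{\pm}$ vanish at every regular character, and we have
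\begin{equation}\label{mod2}
c_i+U_i^+\equiv1,\hspace{1em}s_i+U_i^-\equiv0,\hspace{1em}J_i+U_i\equiv1\pmod 2.
\end{equation}

\begin{lem}\label{jacobi}
Let $\chi$ and $\chi'$ be characters of $H$ and let $\alpha$ be a character of $G$.
\begin{enumerate}[(a)]
\item We have $J(1)=-1$ and $J(\chi\varphi)=c(\chi)-s(\chi)=\eps\overline{J(\chi)}$.
\item If the components of $\alpha$ are $1,\chi,\overline{\chi}$ in some order and $\chi\neq1$, then $T(\alpha)=-\chi(-1)$.
\item If the components of $\alpha$ are $\varphi,\chi,\chi'$ in some order, then $T(\alpha)=\chi'(-1)J(\chi)$.
\item If no component of $\alpha$ is trivial, then $|T(\alpha)|^2=n$.
\item If $\chi\notin\{1,\varphi\}$, then $|J(\chi)|^2=n$ and $c(\chi)^2-s(\chi)^2=\eps n$.
\end{enumerate}
\end{lem}
\begin{proof}
As $u$ runs through $H$, the element $1-u$ runs through $N\setminus\{1\}$. Also $\varphi(1-u^{-1})=\eps\varphi(u)\varphi(1-u)$. These give (a). Parts (b) and (d) follow from Proposition~\ref{nds}. For (c), use Proposition~\ref{symmetric} and the fact that $T$ consists of the $(1-u,u,-1)$ with $u\in H\setminus\{1\}$. Part (e) follows from (a), (c), and (d).
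\end{proof}

\begin{lem}\label{nonzero}
If $n$ is not a square and $\chi\notin\{1,\varphi\}$, then $c(\chi)\neq0$ and $s(\chi)\neq0$.
\end{lem}
\begin{proof}
Otherwise, Lemma~\ref{jacobi} (e) shows that $n$ or $-n$ is a square in $\Q(\zeta_{n-1})$. A prime dividing $n$ to an odd power would then ramify in $\Q(\zeta_{n-1})$, although it does not divide $n-1$.
\end{proof}

\section{A Reciprocity Law for the Quadratic Character}\label{reciprocity}

Let $g$ be generic and write $g=P/Q$ with $P,Q\in T$. If $N$ is a field, then solving two linear equations gives $Q=(g_2-g_3,g_3-g_1,g_1-g_2)$. We will show that part of this formula holds modulo squares in every planar neofield of odd order.

\begin{prop}\label{law}
Let $P,Q\in T$ be such that $g:=P/Q$ lies in $G_i$. Then
\[
\theta_i(Q)=\eps\varphi(g_i-g_j)\varphi(g_i-g_k).
\]
\end{prop}

All computations in this section take place over $\F_2$. Define $\iota:H\longrightarrow\F_2$ by $\varphi=(-1)^\iota$, and put $\iota_i:=\iota\circ r_i$, so that $\iota_1+\iota_2+\iota_3=0$. The function
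\[
q:=\iota_1\iota_2+\iota_2\iota_3+\iota_3\iota_1
\]
is $0$ on $G_0$ and $1$ elsewhere. Its polar form $\omega(g,h):=q(gh)+q(g)+q(h)$ is the non-zero alternating bilinear form on $G/G_0$. Observe that $\omega(g,h)=\iota_i(h)$ when $g\in G_i$. Finally, set $L(u):=\iota(u)\iota(u-1)$ for $u\in H\setminus\{1\}$, and $L(1):=0$.

\begin{lem}\label{bracket}
In $\F_2G$, we have
\[
\sum_{P,Q\in T}\omega(P,Q)PQ^{-1}=\sum_{g\in G}\Big(q(g)+\sum_iL(r_i(g))\Big)g+\iota(-1)\sum_iU_i^-.
\]
\end{lem}
\begin{proof}
Call the left side $E$ and the right side $F$. We will compare the coefficients of $TE$ and $TF$ at an element $h\in G$. Let $I$ be the set of $i$ with $r_i(h)\neq-1$. By Proposition~\ref{nds}, the set $T\cap hU_i$ is empty for $i\notin I$. For $i\in I$ it has one element, which we write as $h[u_i]_i^{-1}$. By Proposition~\ref{symmetric}, we then have $h_{i+1}+h_{i+2}=-h_i/u_i$, that is,
\begin{equation}\label{ui}
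(-r_i(h))-1=(u_ir_{i+1}(h))^{-1}.
\end{equation}

The coefficient $(TE)[h]$ is the sum of $\omega(P,Q)$ over the triples $(R,P,Q)\in T^3$ with $RP/Q=h$. For such a triple, we have $\omega(P,Q)=\omega(P,R)+\omega(P,h)$. The terms $\omega(P,R)$ cancel in pairs on interchanging $P$ and $R$, and they vanish when $P=R$. Hence
\[
(TE)[h]=\sum_{P\in T}\omega(P,h)\cdot(TT^*)[h/P].
\]
Now substitute (\ref{TT}). The summand $n$ contributes nothing because $\omega(h,h)=0$. The summand $G$ contributes nothing because the product of the elements of $T$ is $1$. The summands $U_i$ leave
\begin{equation}\label{TE}
(TE)[h]=\sum_{i\in I}\iota(u_i)\iota_i(h).
\end{equation}

Next, we compute $(TF)[h]=\sum_{R\in T}F[h/R]$. Write $\sim$ for equality up to an additive constant independent of $h$. Since $|T|$ is odd and the product of its elements is $1$, we have $\sum_Rq(h/R)\sim q(h)$. The elements $r_i(h/R)$ run through $H\setminus\{-r_i(h)\}$, so $\sum_RL(r_i(h/R))\sim L(-r_i(h))$. The latter is zero for $i\notin I$, and for $i\in I$ it is computed by (\ref{ui}). This yields
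\begin{equation}\label{TF}
(TF)[h]\sim q(h)+\sum_{i\in I}\big(\iota(-1)+\iota_i(h)\big)\big(\iota(u_i)+\iota_{i+1}(h)\big)+\iota(-1)\sum_{i\in I}\iota(u_i).
\end{equation}
When we add (\ref{TE}) and (\ref{TF}), all terms containing $\iota(u_i)$ cancel, and so
\[
(TE+TF)[h]\sim q(h)+\sum_{i\in I}\big(\iota(-1)+\iota_i(h)\big)\iota_{i+1}(h).
\]
The last sum may be extended to all $i$, because $\iota_i(h)=\iota(-1)$ for $i\notin I$. It then equals $q(h)$. Therefore $T(E+F)$ is either $0$ or $G$.

Since $TG=G$ and $T$ is invertible by (\ref{unit}), we see that $E+F$ is either $0$ or $G$. As $E[1]=F[1]=0$, it is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{law}]
By symmetry, we may take $i=1$. The element $g$ is generic, and we compare its coefficients in Lemma~\ref{bracket}. On the left we get $\omega(P,Q)=\omega(g,Q)=\iota_1(Q)$. On the right, since $\iota(g_1)+\iota(g_2)=1$, we get
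\[
1+\iota(g_3/g_1-1)+\iota(g_1/g_2-1)=\iota(g_3-g_1)+\iota(g_1-g_2).
\]
The claim follows because $g_3-g_1=-(g_1-g_3)$.
\end{proof}

\section{Vanishing of the Defect}\label{defect}

To prove Theorem~\ref{invariance}, we must extend Proposition~\ref{law} from $G_i$ to the other three cosets of $G_0$.

\begin{definition}
For $i=1,2,3$, define
\[
M_i:=\sum_{P,Q\in T}\theta_i(Q)PQ^{-1},\hspace{1em}K_i:=\eps J_jJ_k,\hspace{1em}X_i:=\tfrac12(K_i-\eps U_i-M_i).
\]
We call $X_i$ the \emph{defect} of $N$ in position $i$.
\end{definition}

\begin{lem}\label{support}
The element $X_i$ has coefficients in $\{0,\pm1\}$ and is supported on generic elements. Moreover, we have $X_i|_i=0$.
\end{lem}
\begin{proof}
For every $g\in G$, we have
\begin{equation}\label{Kcoeff}
K_i[g]=\eps\varphi(g_i-g_j)\varphi(g_i-g_k).
\end{equation}
This is $0$ on $U_j\cup U_k$ and $\eps$ on $U_i\setminus\{1\}$. The element $M_i$ has coefficient $0$ at every non-generic $g\neq1$, and $M_i[1]=T(\theta_i)=-\eps$. Hence $X_i[g]=0$ for non-generic $g$. For generic $g=P/Q$, both $K_i[g]$ and $M_i[g]=\theta_i(Q)$ are $\pm1$, and they agree when $g\in G_i$ by Proposition~\ref{law}.
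\end{proof}

\subsection{Character Values of the Defect}

Notice that $M_i(\alpha)=T(\alpha)\overline{T(\alpha\theta_i)}$. Together with Lemma~\ref{jacobi} (a), this shows that
\begin{equation}\label{conj}
X_i(\alpha\theta_i)=\overline{X_i(\alpha)}\hspace{1cm}\mbox{for all }\alpha.
\end{equation}

\begin{lem}\label{irregular}
If $\alpha$ is not regular, then $X_i(\alpha)=0$, and $X_i|_t(\alpha)=0$ for $0\leq t\leq3$.
\end{lem}
\begin{proof}
The value $X_i|_t(\alpha)$ is a linear combination of the values of $X_i$ at $\alpha$, $\alpha\theta_1$, $\alpha\theta_2$, and $\alpha\theta_3$. So it suffices to prove the first claim, and we may take $i=1$. By (\ref{conj}) and the symmetry between positions $2$ and $3$, only the four cases below need to be considered. Their entries come from Lemma~\ref{jacobi}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\alpha&K_1(\alpha)&U_1(\alpha)&M_1(\alpha)\\\hline
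(1,1,1)&\eps&n-1&-\eps(n-2)\\
(1,\chi,\overline{\chi}),\ \chi\notin\{1,\varphi\}&\eps n&n-1&\eps\\
(\varphi,\chi,\chi')&\eps J(\chi)J(\chi')&0&\eps J(\chi)J(\chi')\\
(\overline{\chi},1,\chi),\ \chi\neq1&-\eps J(\chi)&0&-\eps J(\chi)
\end{array}
\]
In the third row we used $T(\alpha)=\chi'(-1)J(\chi)$ and $T(\alpha\theta_1)=(\chi\varphi)(-1)J(\chi'\varphi)$. In the fourth we used $T(\alpha)=-\chi(-1)$ and $T(\alpha\theta_1)=\chi(-1)J(\chi\varphi)$. In every row, $X_1(\alpha)=0$.
\end{proof}

\begin{prop}\label{signs}
Assume that $n$ is not a square and let $\alpha$ be regular. Then, there exist $\delta_2,\delta_3\in\{\pm1\}$, depending on $\alpha$, such that
\begin{align*}
2\eps X_1|_0(\alpha)&=(1-\delta_2\delta_3)\,c(\alpha_2)c(\alpha_3),\\
2\eps X_1|_2(\alpha)&=(1-\delta_3)\,s(\alpha_2)c(\alpha_3),\\
2\eps X_1|_3(\alpha)&=(1-\delta_2)\,c(\alpha_2)s(\alpha_3).
\end{align*}
\end{prop}
\begin{proof}
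Each $M_i(\alpha)$ has absolute value $n$. Choose $w_1\in\mathbb{C}$ whose square is $\eps M_2(\alpha)M_3(\alpha)/M_1(\alpha)$, and put $w_2:=\eps M_3(\alpha)/w_1$ and $w_3:=\eps M_2(\alpha)/w_1$. Then $|w_i|^2=n$ and $M_i(\alpha)=\eps w_jw_k$. Define
\[
C_i:=\tfrac12(w_i+\eps\overline{w_i})\hspace{1em}\mbox{and}\hspace{1em}S_i:=\tfrac12(w_i-\eps\overline{w_i}),
\]
so that $C_i^2-S_i^2=\eps n$. We have $M_i(\alpha\theta_i)=\overline{M_i(\alpha)}$, and
\[
M_i(\alpha\theta_j)=T(\alpha\theta_j)\overline{T(\alpha\theta_k)}=\overline{M_j(\alpha)}M_k(\alpha)/n=w_j\overline{w_k}.
\]
In terms of the new quantities, these read
\begin{align*}
M_i(\alpha)&=\eps(C_j+S_j)(C_k+S_k),&M_i(\alpha\theta_i)&=\eps(C_j-S_j)(C_k-S_k),\\
M_i(\alpha\theta_j)&=\eps(C_j+S_j)(C_k-S_k),&M_i(\alpha\theta_k)&=\eps(C_j-S_j)(C_k+S_k).
\end{align*}
Fourier inversion on $G/G_0$ now gives
\[
M_i|_0(\alpha)=\eps C_jC_k,\hspace{1em}M_i|_i(\alpha)=\eps S_jS_k,\hspace{1em}M_i|_j(\alpha)=\eps S_jC_k.
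\]
The corresponding parts of $K_i$ are $\eps c_jc_k$, $\eps s_js_k$, and $\eps s_jc_k$, while all parts of $U_i$ vanish at $\alpha$. Since $X_i|_i=0$, we obtain
\begin{equation}\label{SS}
S_jS_k=s(\alpha_j)s(\alpha_k)\hspace{1cm}\mbox{for all }j\neq k.
\end{equation}
The $s(\alpha_i)$ are non-zero by Lemma~\ref{nonzero}, so (\ref{SS}) shows that the three quotients $S_i/s(\alpha_i)$ are all $1$ or all $-1$. Replacing every $w_i$ by $-w_i$ if necessary, we may assume that $S_i=s(\alpha_i)$. Lemma~\ref{jacobi} (e) then gives $C_i=\delta_ic(\alpha_i)$ with $\delta_i=\pm1$, and the formulas follow.
\end{proof}

\subsection{The Defect on the Subgroup of Squares}

\begin{prop}\label{onsquares}
If $n$ is not a square, then $X_1|_0=0$.
\end{prop}
\begin{proof}
First suppose that $n\equiv3\pmod4$, so that $|G_0|$ is odd. By Proposition~\ref{signs} and Lemma~\ref{nonzero}, a regular $\alpha$ has $\delta_3=-1$ exactly when $X_1|_2(\alpha)\neq0$. Let $e$ be the idempotent of the set of characters at which $X_1|_2$ is non-zero. This set consists of regular characters by Lemma~\ref{irregular}, so
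\[
X_1|_2=\eps es_2c_3=\eps e(s_2+U_2^-)c_3.
\]
The set is also stable under multiplication by the $\theta_i$. Hence $e$ is an idempotent of $\Q G_0$, and so it lies in $\Z_{(2)}G$. By (\ref{mod2}), all coefficients of $X_1|_2$ are even, and thus they are zero. So $\delta_3=1$ for every regular $\alpha$. Likewise $\delta_2=1$, and we conclude that $X_1|_0=0$.

Now suppose that $n\equiv1\pmod4$. Let $f$ be the idempotent of the set of characters at which $X_1|_0$ is non-zero. By Lemma~\ref{irregular} and Proposition~\ref{signs}, we have
\begin{equation}\label{fcc}
X_1|_0=\eps fc_2c_3=\eps f(c_2+U_2^+)(c_3+U_3^+).
\end{equation}
The last two factors are congruent to $1$ modulo $2$, so they are units in $\Z_{(2)}G$. It follows that $f\in\Z_{(2)}G$ and $f\equiv X_1|_0\pmod2$. An idempotent of $\F_2G$ is equal to its $2^m$-th power for every $m$, so it is supported on elements of odd order. Because $X_1|_0$ has coefficients in $\{0,\pm1\}$, it too is supported on elements of odd order. Therefore
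\begin{equation}\label{periodic}
X_1|_0(\alpha\rho)=X_1|_0(\alpha)\hspace{1cm}\mbox{whenever $\rho$ has $2$-power order.}
\end{equation}

Assume that $X_1|_0(\alpha)\neq0$ for some $\alpha$. By (\ref{periodic}), we may take $\alpha$ to have odd order $d$. Let $\psi$ be a character of $H$ with $\psi^2=\varphi$, which exists by Proposition~\ref{symmetric}, and put $\rho:=(\overline{\psi},\psi,1)$. Then $f(\alpha)=f(\alpha\rho)=1$, and both characters are regular. From (\ref{fcc}) and (\ref{periodic}) we get $c(\alpha_2\psi)=c(\alpha_2)$. Lemmas~\ref{jacobi} (e) and~\ref{nonzero} then yield
\[
s(\alpha_2\psi)=\pm s(\alpha_2)\neq0.
\]
However, $\psi$ takes the values $\pm\sqrt{-1}$ on non-squares. So $s(\alpha_2\psi)$ lies in $\sqrt{-1}\cdot\Q(\zeta_d)$, while $s(\alpha_2)$ lies in $\Q(\zeta_d)$. This puts $\sqrt{-1}$ in $\Q(\zeta_d)$, which is impossible for odd $d$.
\end{proof}

\subsection{The Defect on the Remaining Cosets}

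The next proposition holds for every odd $n$. Its proof plays Parseval's identity against a congruence modulo two, a device familiar from the theory of skew Hadamard difference sets (cf. \cite{CXS}).

\begin{prop}\label{rigidity}
If $X_1|_0=0$, then $X_1=0$.
\end{prop}
\begin{proof}
Write $X:=X_1$, and let $e$ be the idempotent of the set of characters at which $X$ is non-zero. These characters are regular by Lemma~\ref{irregular}, so
\begin{equation}\label{eJJ}
XU_i=0\hspace{1em}\mbox{and}\hspace{1em}eJ_iJ_i^*=ne\hspace{1cm}\mbox{for }i=1,2,3.
\end{equation}
By hypothesis and Lemma~\ref{support}, the coefficients of $X$ vanish on $\ker(\theta_1)$. Hence $X(\alpha\theta_1)=-X(\alpha)$, and (\ref{conj}) shows that $X(\alpha)$ is purely imaginary. If $e(\alpha)=1$, then $M_1(\alpha)$ and $K_1(\alpha)$ are therefore distinct numbers of absolute value $n$ with the same real part. They must be complex conjugates, and so
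\[
2X=e(K_1-K_1^*)=\eps e(J_2J_3-J_2^*J_3^*).
\]
Now define
\[
W:=\frac{\eps}{n}XJ_2J_3^*\hspace{1em}\mbox{and}\hspace{1em}Y:=J_2^2-(J_3^*)^2.
\]
Using (\ref{eJJ}), we find that
\begin{equation}\label{WY}
2W=eY.
\end{equation}

The element $nW$ lies in $\Z G$ by definition, and $2|G|W$ lies in $\Z G$ by (\ref{WY}). Since $n$ is coprime to $2|G|=2(n-1)^2$, we have $W\in\Z G$. Moreover, (\ref{mod2}) and (\ref{eJJ}) give
\[
nW=\eps X(J_2+U_2)(J_3^*+U_3)\equiv X\pmod2.
\]
Thus $W[g]$ is odd whenever $X[g]=\pm1$. On the other hand, we have $|W(\alpha)|=|X(\alpha)|$ for all $\alpha$, so $\|W\|=\|X\|$. It follows that $W[g]=0$ whenever $X[g]=0$. In particular, $W$ is supported on generic elements.

The element $Y$ is supported on $U_2\cup U_3$, so $\langle W,Y\rangle=0$. By (\ref{WY}), we then have
\[
4\|W\|^2=\langle eY,eY\rangle=\langle eY,Y\rangle=2\langle W,Y\rangle=0.
\]
Hence $\|X\|=\|W\|=0$.
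\end{proof}

\subsection{Proof of Theorem~\ref{invariance}}

\begin{proof}[Proof of Theorem~\ref{invariance}]
If $x$ or $y$ lies in $\{0,1\}$, then the identity follows from (\ref{inverse}). Otherwise, $P:=(-1,y,1-y)$ and $Q:=(-1,x,1-x)$ are distinct elements of $T$. We have $X_1=0$ by Propositions~\ref{onsquares} and~\ref{rigidity}, so $M_1[P/Q]=K_1[P/Q]$. By (\ref{Kcoeff}), this says that
\[
\varphi(x)\varphi(1-x)=\eps\,\varphi\Big(1-\frac{y}{x}\Big)\varphi\Big(1-\frac{1-y}{1-x}\Big).
\]
Multiplying both sides by $\varphi(x)\varphi(1-x)$ gives $1=\eps\varphi(x-y)\varphi((1-x)-(1-y))$, as required.
\end{proof}

\begin{remark}\label{squares}
The hypothesis that $n$ is not a square enters only through Lemma~\ref{nonzero}. That lemma fails for fields of square order $m^2$, where $s(\chi)=0$ whenever $\chi^{m+1}=1$. At a character $\alpha$ having such a component, the equations (\ref{SS}) no longer determine the $S_i$ up to sign.
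\end{remark}

\section{Construction of the Field Structure}\label{construction}

In this section, let $\sigma$ be the permutation $x\mapsto1-x$ of $N$. Let $\Gamma$ be the group of permutations $\pi$ of $N$ for which there is a sign $\nu(\pi)$ such that
\[
\varphi(\pi(x)-\pi(y))=\nu(\pi)\varphi(x-y)\hspace{1cm}\mbox{for all }x,y\in N.
\]
The map $\nu:\Gamma\longrightarrow\{\pm1\}$ is a homomorphism, and $\Gamma$ contains $H$ acting by multiplication.

\subsection{A Doubly Transitive Group}

\begin{prop}\label{socle}
A minimal normal subgroup of a finite $2$-transitive group is either elementary abelian and regular, or non-abelian and simple. In the second case it is itself $2$-transitive, unless the degree is $28$.
\end{prop}
\begin{proof}
See \cite[Section 5]{C}. The first assertion is due to Burnside, and the second is read off from the classification of finite $2$-transitive groups.
\end{proof}

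\begin{prop}\label{recognition}
If $\sigma\in\Gamma$, then $N$ is a field.
\end{prop}
\begin{proof}
The group $H$ fixes $0$ and is transitive on the other elements of $N$, while $\sigma$ moves $0$. So $\Gamma$ is $2$-transitive. Let $V$ be a minimal normal subgroup of $\Gamma$. If $V$ were non-abelian and simple, then it would lie in $\ker(\nu)$, and it would be $2$-transitive because $n$ is odd. But no element of $\ker(\nu)$ sends the pair $(1,0)$ to a pair $(u,0)$ with $\varphi(u)=-1$. Hence $V$ is elementary abelian and regular.

Identify $V$ with $N$ via $v\mapsto v(0)$, and write $\oplus$ for the resulting abelian group law on $N$. The group $\Gamma$ acts by affine maps of $(N,\oplus)$. In particular, $H$ acts by automorphisms, so multiplication distributes over $\oplus$. Thus $(N,\oplus,\cdot)$ is a field of odd order. Its element $-1$ is the unique involution of $H$, so the notation $-x$ is unambiguous.

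It remains to compare the two additions. The map $x\mapsto1+x=\sigma(-x)$ lies in $\Gamma$ and sends $0$ to $1$. So there is an endomorphism $B$ of $(N,\oplus)$ such that
\[
1+x=1\oplus x\oplus B(x)\hspace{1cm}\mbox{for all }x\in N.
\]
For $x\neq0$ we have $1+x=x(1+x^{-1})$, and this gives $B(x)=xB(x^{-1})$. Replacing $x$ by $-x$ gives $-B(x)=xB(x^{-1})$. As the characteristic is odd, we get $B=0$. By distributivity, the operations $+$ and $\oplus$ coincide.
\end{proof}

\subsection{Proof of Theorems~\ref{field} and~\ref{ppc}}

\begin{proof}[Proof of Theorem~\ref{field}]
Theorem~\ref{invariance} says that $\sigma\in\Gamma$, so Proposition~\ref{recognition} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ppc}]
Write $n=m^{2^a}$, where $a\geq0$ and $m$ is a positive integer which is not a square. Applying Proposition~\ref{baer} $a$ times, we obtain a planar neofield of order $m$. It is a field by Theorem~\ref{field}. Hence $m$ is a prime power, and so is $n$.
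\end{proof}

\end{document}
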